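\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\Alg}{\mathcal A}
\newcommand{\QG}{\mathbb G}
\newcommand{\QH}{\mathbb H}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cou}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\etag}{\eta_{\mathrm g}}
\newcommand{\etar}{\eta_{\mathrm r}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

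\begin{document}

\title[How much symmetry is needed]{Generating functionals and cocycles on quantum groups: how much symmetry is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Franz, Kula and Skalski proved that $\alpha$-real cocycles on a Hopf $^*$-algebra correspond bijectively to $S\circ\alpha$-invariant generating functionals when $\alpha$ is an admissible bijection. We replace admissibility by a weaker cohomological condition, which for compact quantum groups is necessary and sufficient. We also show that a generating functional exists as soon as the symmetry holds modulo approximately inner cocycles. On the $q$-deformation of any compact connected Lie group this weak symmetry is necessary as well, and we deduce Hunt's formula and the L\'evy--Khintchine decomposition for all these quantum groups.
\end{abstract}

\maketitle

Quantum L\'evy processes on a Hopf $^*$-algebra are classified by generating functionals, and Sch\"urmann's GNS construction attaches a cocycle to each such functional (\cite{Sch}). Not every cocycle arises in this way (\cite{Ske}), and for this reason a process need not split into a Gaussian and a purely non-Gaussian part (\cite{FGT}, \cite{DFKS2}). Two kinds of positive results are relevant here. The first assumes symmetry. Vergnioux and Kyed (\cite{Kye}) treated \emph{real} cocycles, and Das, Franz, Kula and Skalski (\cite[Theorem 2.8]{DFKS}) obtained a bijection between \emph{$\alpha$-real} cocycles and $S\circ\alpha$-invariant generating functionals. They require $\alpha$ to be \emph{admissible}, which includes the invertibility of $\id+\alpha$ and of $\id\ot\id+\alpha\ot\alpha$. The second kind assumes no symmetry and concerns particular quantum groups. Sch\"urmann and Skeide (\cite{SchSk}) found Hunt's formula for $SU_q(2)$, and Franz, Kula, Lindsay and Skeide (\cite{FKLS}) found it for $SU_q(N)$ and $U_q(N)$. For $q$-deformations of other Lie groups we know only of an announcement of partial results (\cite{Kul}).

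Here we weaken both hypotheses of the theorem of \cite{DFKS}, the one on $\alpha$ and the one on the cocycle, and prove a converse in each case. As regards $\alpha$, what matters is its action on the first cohomology with trivial coefficients and on the part of the second cohomology spanned by the obstruction classes of cocycles. Theorem \ref{general} establishes the bijection for every Hopf $^*$-algebra under a condition on this action, and strictly contains the result of \cite{DFKS}. Theorem \ref{main} shows that for compact quantum groups the bijection holds \emph{if and only if} $-1$ is an eigenvalue in neither of the two spaces. As regards the cocycle, a generating functional exists whenever it is $\alpha$-real up to an approximately inner summand. For the $q$-deformation of an arbitrary compact connected Lie group we prove that a cocycle admits a generating functional \emph{if and only if} it is real up to such a summand (Theorem \ref{converse}). This leads to a parametrisation of all generating functionals by a drift, a covariance form and a positive functional with no atom at the counit (Theorem \ref{hunt}). The last two results also cover the twisted $q$-deformations of Neshveyev and Yamashita and all closed quantum subgroups. In particular they apply to every non-Kac compact quantum group with the fusion rules and dimensions of $SU(N)$.

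Section 1 fixes the terminology and recalls the cohomological form of the problem. Section 2 contains the general correspondence and the proof that its hypotheses are optimal. Section 3 deals with $q$-deformations.

Scalar products are conjugate linear in the first argument.

\section{Notations and preliminaries}

The symbol $\Alg$ stands for a Hopf $^*$-algebra with coproduct $\Delta(a)=a_{(1)}\ot a_{(2)}$, counit $\Cou$ and antipode $S$. We put $K_1=\Ker\Cou$ and let $K_n$ be the span of the products of $n$ elements of $K_1$.

For a compact quantum group $\QG$ we write $\Pol(\QG)$ for its Hopf $^*$-algebra and $\mathrm C^u(\QG)$ for the universal $C^*$-completion. We use the following standard facts (see \cite{NT}). The algebra $\Pol(\QG)$ is the direct sum of its simple subcoalgebras $C_\beta$, $\beta\in\operatorname{Irr}(\QG)$, and these are finite-dimensional. The Haar state $h$ is faithful on $\Pol(\QG)$ and vanishes on each $C_\beta\neq\bc1$. Moreover $h(a^*b)=h(ba^*)=0$ when $a$ and $b$ lie in different summands.

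\subsection*{Twists}

\begin{deft}
A \emph{twist} of $\Alg$ is an algebra automorphism $\alpha$ with $\Cou\circ\alpha=\Cou$. We put $S_\alpha=S\circ\alpha$ and $\bar S_\alpha={*}\circ S_\alpha\circ{*}$. The twist is called
\begin{enumerate}
\item \emph{normal} if $S_\alpha$ commutes with $\bar S_\alpha$;
\item \emph{hermitian} if $(\alpha\ot\alpha)\circ\Delta=\Delta\circ\alpha$ and $\alpha\circ{*}\circ\alpha\circ{*}=\id$;
\item \emph{admissible} if it is hermitian and the maps $\id+\alpha$ and $\id\ot\id+\alpha\ot\alpha$ are bijective.
\end{enumerate}
\end{deft}

Admissible twists are exactly the admissible bijections of \cite{DFKS}. A hermitian twist commutes with $S$, so it satisfies $\bar S_\alpha=S_\alpha^{-1}$ and is normal. Every Hopf $^*$-algebra automorphism is normal too, since then $\bar S_\alpha=S^{-1}\circ\alpha$.

\subsection*{Cocycles, generating functionals and obstructions}

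Let $\pi$ be a unital $^*$-representation of $\Alg$ on a pre-Hilbert space $D$. A \emph{cocycle} for $\pi$ is a linear map $\eta:\Alg\to D$ with $\eta(ab)=\pi(a)\eta(b)+\eta(a)\Cou(b)$. It is \emph{nondegenerate} if its range is dense, which we do not assume in general. Set
\[\varphi_\eta(a,b)=\la\eta(a^*),\eta(b)\ra,\qquad a,b\in\Alg.\]
This form determines a nondegenerate cocycle up to unitary equivalence.

Let $C^1$ be the space of linear functionals on $\Alg$ vanishing at $1$. Let $Z^2$ be the space of bilinear forms $c$ on $\Alg$ which vanish when either argument is $1$ and satisfy
\begin{equation}\label{two}
c(uv,w)=c(u,vw)+\Cou(u)c(v,w)-c(u,v)\Cou(w),\qquad u,v,w\in\Alg.
\end{equation}
Define $\partial:C^1\to Z^2$ by $\partial\omega(a,b)=\Cou(a)\omega(b)-\omega(ab)+\omega(a)\Cou(b)$. Then $H^1=\Ker\partial$ and $H^2=Z^2/\partial C^1$ are the Hochschild cohomology groups of $\Alg$ with trivial coefficients. Forms in $Z^2$ are determined by their values on $K_1\times K_1$, and so
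\begin{equation}\label{closed}
c\in\partial C^1\iff \sum_k c(a_k,b_k)=0\ \text{ whenever } a_k,b_k\in K_1,\ \sum_k a_kb_k=0.
\end{equation}
Every $\varphi_\eta$ belongs to $Z^2$. Conversely, if $c\in Z^2$ is \emph{positive}, meaning that $c(a^*,a)\geq0$ for all $a$, then the GNS construction on $K_1$ gives a nondegenerate cocycle $\eta$ with $c=\varphi_\eta$. Indeed, \eqref{two} says that $\Alg$ acts on $K_1$ by a $^*$-representation with respect to the form $(a,b)\mapsto c(a^*,b)$.

Write $\omega^\dagger(a)=\overline{\omega(a^*)}$. A \emph{generating functional} is an $L\in C^1$ such that $L^\dagger=L$ and $-\partial L$ is positive. It is a generating functional \emph{for} $\eta$ if $\partial L=-\varphi_\eta$. Thus each generating functional has a nondegenerate cocycle, unique up to unitary equivalence. If $\partial\omega=-\varphi_\eta$, then also $\partial\omega^\dagger=-\varphi_\eta$. Hence $\eta$ admits a generating functional exactly when its \emph{obstruction class} $[\varphi_\eta]\in H^2$ is zero. This point of view is developed in \cite[Section 1]{DFKS} and \cite[Section 3]{FGT}.

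\begin{deft}
We denote by $\Obs(\Alg)\subset H^2$ the complex linear span of the obstruction classes of all cocycles on $\Alg$.
\end{deft}

A twist $\alpha$ and a counit-preserving anti-automorphism $\theta$ act on $C^1$ and $Z^2$ by
\[\alpha^\sharp\omega=\omega\circ\alpha,\quad \alpha^\sharp c(a,b)=c(\alpha(a),\alpha(b)),\quad
\theta^\sharp\omega=\omega\circ\theta,\quad \theta^\sharp c(a,b)=c(\theta(b),\theta(a)).\]
These maps commute with $\partial$, so they act on $H^1$ and $H^2$. Note that $S_\alpha^\sharp=\alpha^\sharp S^\sharp$.

\section{Main result}

In this section \textbf{$\alpha$ is a twist of a Hopf $^*$-algebra $\Alg$, and we abbreviate $\theta=S_\alpha$ and $\bar\theta=\bar S_\alpha$}.

The first lemma is a form of the computation in \cite{Kye} and \cite[Theorem 2.7]{DFKS} which uses neither positivity nor symmetry.

\begin{lem}\label{antipode}
On $H^1$ and $H^2$ we have $S^\sharp=-\id$, and hence $\theta^\sharp=-\alpha^\sharp$.
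\end{lem}
\begin{proof}
Applying $\delta\in H^1$ to the equality $S(a_{(1)})a_{(2)}=\Cou(a)1$ gives $\delta\circ S+\delta=0$. For $c\in Z^2$ define $\psi\in C^1$ by $\psi(a)=c(S(a_{(1)}),a_{(2)})$. Two uses of \eqref{two} yield
\begin{align*}
\psi(ab)&=c\big(S(b_{(1)})S(a_{(1)}),a_{(2)}b_{(2)}\big)
=\Cou(a)\psi(b)+c\big(S(a_{(1)}),a_{(2)}b\big)-c(S(b),S(a))\\
&=\Cou(a)\psi(b)+\psi(a)\Cou(b)-c(a,b)-c(S(b),S(a)).
\end{align*}
Thus $c+S^\sharp c=\partial\psi$.
\end{proof}

\begin{deft}
Let $\eta$ be a cocycle for $\pi$. As in \cite{DFKS}, it is \emph{$\alpha$-real} if $\theta^\sharp\varphi_\eta=\varphi_\eta$, that is, if
\[\la\eta(a),\eta(b)\ra=\la\eta(S_\alpha(b)^*),\eta(S_\alpha(a^*))\ra,\qquad a,b\in\Alg.\]
It is \emph{approximately inner} if it is the pointwise norm limit of a net of cocycles of the form $a\mapsto(\pi(a)-\Cou(a))v$. It is \emph{asymptotically $\alpha$-real} if it is the sum of an $\alpha$-real and an approximately inner cocycle for $\pi$. When $\alpha=\id$ we omit the prefix $\alpha$.
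\end{deft}

Approximation by inner cocycles is the device used in \cite{SchSk} and \cite{FKLS} to construct generating functionals. We need a relative version.

\begin{lem}\label{approx}
If $\eta$ and $\eta'$ are cocycles for $\pi$ and $\eta-\eta'$ is approximately inner, then $[\varphi_\eta]=[\varphi_{\eta'}]$.
\end{lem}
\begin{proof}
Suppose first that $\eta(a)=\eta'(a)+\pi(a)v$ for $a\in K_1$. Define $\omega\in C^1$ on $K_1$ by
\[\omega(a)=\la\eta'(a^*),v\ra+\la v,\eta'(a)\ra+\la v,\pi(a)v\ra.\]
Then $\varphi_\eta(a,b)-\varphi_{\eta'}(a,b)=\omega(ab)$ for $a,b\in K_1$, so the two classes agree. The general case follows because, by \eqref{closed}, $\partial C^1$ is closed under pointwise limits.
\end{proof}

Consider the following conditions:
\begin{itemize}
\item[(C1)] the map $\id+\alpha^\sharp$ is bijective on $H^1$;
\item[(C2)] no non-zero $\kappa\in\Obs(\Alg)$ satisfies $\alpha^\sharp\kappa=-\kappa$.
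\end{itemize}
If $L$ is an $S_\alpha$-invariant generating functional, then $\theta^\sharp\partial L=\partial L$, so its cocycle is $\alpha$-real. We therefore have a map
\begin{equation}\label{gns}
\left\{\begin{array}{c}S_\alpha\text{-invariant}\\ \text{generating functionals}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{nondegenerate $\alpha$-real cocycles}\\ \text{up to unitary equivalence}\end{array}\right\}.
\end{equation}

\begin{tw}\label{general}
Let $\alpha$ be a twist of a Hopf $^*$-algebra $\Alg$.
\begin{enumerate}
\item If \textup{(C2)} holds, then every asymptotically $\alpha$-real cocycle admits a generating functional.
\item If $\alpha$ is normal and \textup{(C1)} and \textup{(C2)} hold, then the map \eqref{gns} is a bijection.
\item Every admissible twist satisfies the assumptions of \textup{(ii)}.
\end{enumerate}
\end{tw}
\begin{proof}
(i) By Lemma \ref{approx} the obstruction class $\kappa$ of such a cocycle satisfies $\theta^\sharp\kappa=\kappa$. Lemma \ref{antipode} turns this into $\alpha^\sharp\kappa=-\kappa$, so $\kappa=0$.

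(ii) Let $\eta$ be $\alpha$-real. By (i), the set $\mathcal S=\{\omega\in C^1:\partial\omega=-\varphi_\eta\}$ is non-empty, so it is an affine space over $H^1$. It is preserved by $\theta^\sharp$ and by $\dagger$. Fix $\omega_0\in\mathcal S$. For $\delta\in H^1$, Lemma \ref{antipode} shows that $\omega_0+\delta$ is fixed by $\theta^\sharp$ if and only if
\[\delta+\alpha^\sharp\delta=\theta^\sharp\omega_0-\omega_0.\]
The right hand side lies in $H^1$. By (C1), $\theta^\sharp$ thus has exactly one fixed point $L$ in $\mathcal S$.

It remains to see that $L$ is hermitian. We have $\bar\theta^\sharp\omega=(\theta^\sharp(\omega^\dagger))^\dagger$, so $\bar\theta^\sharp$ preserves $\mathcal S$. It commutes with $\theta^\sharp$ by normality, and therefore fixes $L$. This says that $\theta^\sharp(L^\dagger)=L^\dagger$, and uniqueness gives $L^\dagger=L$.

(iii) If $\alpha$ is admissible, then it is normal, and $\id+\alpha^\sharp$ is bijective on $C^1$ and injective on $Z^2$. Suppose that $\omega\in C^1$, $c\in Z^2$ and $(\id+\alpha^\sharp)c=\partial\omega$. Put $\omega'=(\id+\alpha^\sharp)^{-1}\omega$. Then $(\id+\alpha^\sharp)(c-\partial\omega')=0$, so $c=\partial\omega'$. This proves injectivity of $\id+\alpha^\sharp$ on $H^2$, and hence (C2). The case $c=0$ shows that $(\id+\alpha^\sharp)^{-1}$ preserves $H^1$, which gives (C1).
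\end{proof}

We turn to the necessity of these conditions for compact quantum groups. The point is to produce $\alpha$-real cocycles with a prescribed obstruction class. This is not immediate, because $\theta^\sharp$ need not preserve positivity.

\begin{lem}\label{grading}
Let $\Alg=\Pol(\QG)$ and let $\alpha$ be hermitian. Put $\Alg_r=\Ker(\theta^2-r^2\id)$ for $r>0$. Then $\Alg=\bigoplus_{r>0}\Alg_r$, $\Alg_r\Alg_s\subset\Alg_{rs}$ and $\Alg_r^*=\Alg_{1/r}$. Moreover $\Cou(\Alg_r)=0$ for $r\neq1$.
\end{lem}
\begin{proof}
As $\theta$ is a unital anti-automorphism of the coalgebra $\Alg$, it permutes the spaces $C_\beta$ and preserves $h$. Since $\theta(a)^*=\theta^{-1}(a^*)$, we get
\[h(\theta(a)^*b)=h(\theta(b)a^*),\qquad h(b\,\theta(a)^*)=h(a^*\theta(b)).\]
Hence $\theta$ is symmetric for the scalar product $(a|b)=h(a^*b)+h(ba^*)$, for which the $C_\beta$ are mutually orthogonal.

Suppose that $\theta(C_\beta)=C_\gamma$ and take $0\neq a\in C_\beta$. Then $(a|\theta^2(a))=(\theta(a)|\theta(a))\neq0$, which forces $\theta(C_\gamma)=C_\beta$. So $\Alg$ is a sum of finite-dimensional $\theta$-invariant subspaces, and $\theta$ is diagonalisable with non-zero real eigenvalues. The remaining claims hold because $\theta^2$ is a counit-preserving automorphism with $\theta^2(a^*)=\theta^{-2}(a)^*$.
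\end{proof}

In this situation let $\omega_r$ denote the functional equal to $\omega\in C^1$ on $\Alg_r$ and to zero on the other summands. Similarly let $c_r$ be the form equal to $c\in Z^2$ on $\Alg_s\times\Alg_t$ when $st=r$, and to zero otherwise. Equation \eqref{two} is homogeneous, so $c_r\in Z^2$. Passing to these components commutes with $\partial$ and $\theta^\sharp$, and $(\theta^\sharp)^2=r^2$ in degree $r$. Sums over $r$ of such components are pointwise finite. On both $C^1$ and $Z^2$ define
\[Mc=\tfrac12(c_1+\theta^\sharp c_1).\]
This operation combines, for a general $\alpha$, the averaging over the scaling group from \cite{DFSW} with the symmetrisation from \cite{CFK}.

\begin{lem}\label{average}
Under the assumptions of Lemma \ref{grading}, $M$ commutes with $\partial$ and is a projection onto the $\theta^\sharp$-fixed elements of $C^1$, of $Z^2$ and of $H^2$. It preserves hermitian functionals and positive forms.
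\end{lem}
\begin{proof}
Clearly $M\partial=\partial M$ and $\theta^\sharp M=M$. The map
\[Nc=\tfrac12c_1+\sum_{r\neq1}(1-r^2)^{-1}(c_r+\theta^\sharp c_r)\]
also commutes with $\partial$, and $\id-M=N(\id-\theta^\sharp)$. So $M$ fixes every element, and every class, fixed by $\theta^\sharp$.

For $a\in\Alg_r$ we have $\theta(a^*)=r^{-2}\theta(a)^*$. The case $r=1$ shows that $M$ preserves hermitian functionals. If $c$ is positive and $a=\sum_ra_r$ with $a_r\in\Alg_r$, then
\[2Mc(a^*,a)=\sum_r\Big(c(a_r^*,a_r)+r^{-2}c\big(\theta(a_r),\theta(a_r)^*\big)\Big)\geq0.\qedhere\]
\end{proof}

\begin{tw}\label{main}
Let $\QG$ be a compact quantum group and let $\alpha$ be a hermitian twist of $\Alg=\Pol(\QG)$.
\begin{enumerate}
\item The map \eqref{gns} is injective if and only if no non-zero $\delta\in H^1$ satisfies $\alpha^\sharp\delta=-\delta$.
\item The map \eqref{gns} is surjective if and only if no non-zero $\kappa\in\Obs(\Alg)$ satisfies $\alpha^\sharp\kappa=-\kappa$. If such a $\kappa$ exists, then some $\alpha$-real cocycle admits no generating functional at all.
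\end{enumerate}
\end{tw}
\begin{proof}
By Lemma \ref{antipode}, both conditions say that $\theta^\sharp$ has no non-zero fixed vector in the space concerned.

(i) Two $S_\alpha$-invariant generating functionals for the same cocycle differ by a $\theta^\sharp$-fixed element of $H^1$. Conversely, the space of such elements is stable under $\dagger$, as $\bar\theta=\theta^{-1}$. If it is non-zero, it contains a hermitian $\delta\neq0$. Then $0$ and $\delta$ are two invariant generating functionals for the zero cocycle.

(ii) Assume (C2) and let $\eta$ be $\alpha$-real. Theorem \ref{general} (i) gives a generating functional $L$ for $\eta$. By Lemma \ref{average}, $ML$ is hermitian and $S_\alpha$-invariant, and $\partial ML=-M\varphi_\eta=-\varphi_\eta$.

Conversely, let $\kappa=\sum_kt_k[\varphi_{\eta_k}]$ be non-zero and fixed by $\theta^\sharp$. Then $\kappa=M\kappa=\sum_kt_k[M\varphi_{\eta_k}]$, so $[M\varphi_{\eta_k}]\neq0$ for some $k$. The form $M\varphi_{\eta_k}$ is positive and $\theta^\sharp$-fixed. It therefore comes from an $\alpha$-real cocycle with a non-zero obstruction class.
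\end{proof}

The motivating twists in \cite{DFKS} are the analytic extensions $\tau_{it}$, $t\in\br$, of the scaling automorphisms. For these, most of the reality condition can be dropped.

\begin{cor}
Let $\Pol(\QG)=\bigoplus_r\Alg_r$ be the grading of Lemma \ref{grading} for $\alpha=\id$. A cocycle $\eta$ admits a generating functional provided that $\varphi_\eta(a,b)=\varphi_\eta(S(b),S(a))$ for all $r>0$, $a\in\Alg_r$ and $b\in\Alg_{1/r}$.
\end{cor}
\begin{proof}
Write $\varphi_\eta+S^\sharp\varphi_\eta=\partial\psi$, using Lemma \ref{antipode}. In degree $1$ the assumption gives $2(\varphi_\eta)_1=\partial\psi_1$. In degree $r\neq1$, applying $\id-S^\sharp$ gives $(1-r^2)(\varphi_\eta)_r=\partial(\psi_r-S^\sharp\psi_r)$. Summing over $r$ we get $\varphi_\eta\in\partial C^1$.
\end{proof}

Every $\tau_{it}$-real cocycle meets this assumption, since $\tau_{it}\ot\tau_{it}$ is the identity on $\Alg_r\ot\Alg_{1/r}$.

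\begin{rem}
Here are two families which show that the gain over admissibility is strict.

(a) Let $\alpha(a)=gag^{-1}$, where $g$ is a unitary group-like element of an arbitrary Hopf $^*$-algebra. This twist is normal and, being inner, acts trivially on $H^1$ and $H^2$. So \eqref{gns} is a bijection. On the other hand the only $^*$-preserving admissible twist is the identity (\cite[Section 1]{DFKS}).

(b) Let $\Alg=\Pol(U(N))$ and let $\alpha$ be the hermitian twist given by $\alpha(U_{ij})=q_iq_j^{-1}U_{ij}$, where $q_1,\dots,q_N$ are non-zero real numbers. Positive $q_i$ were considered in \cite[Remark 1.3]{DFKS}. Since $\Alg$ is smooth and commutative, $H^1=\mathfrak{gl}_N(\bc)$ and antisymmetrisation identifies $H^2$ with $\bigwedge^2H^1$. For hermitian $\delta_1,\delta_2\in H^1$ the class of the scalar cocycle $\delta_1+i\delta_2$ is a non-zero multiple of $\delta_1\wedge\delta_2$, so $\Obs(\Alg)=H^2$. By Theorem \ref{main}, the map \eqref{gns} is bijective exactly when
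\[q_iq_k+q_jq_l\neq0\qquad\text{for all } i,j,k,l.\]
This holds for $(q_1,q_2,q_3)=(1,8,-2)$, although $\id+\alpha$ annihilates $U_{31}^2U_{32}$. For $(1,2,-4)$ the map \eqref{gns} is injective but not surjective.
\end{rem}

\section{Applications}

We now show that for $q$-deformations the sufficient condition in Theorem \ref{general} (i) is also necessary, and use this to list all their generating functionals. From here on \textbf{$\QG$ is a compact quantum group and $\Alg=\Pol(\QG)$}. Representations of $\Alg$ extend to $\mathrm C^u(\QG)$, so we let them act on Hilbert spaces.

For a representation $\pi$ on $\Hil$, the subspace of vectors annihilated by $\pi(K_1)$ is reducing. Projecting a cocycle onto this subspace and its complement we obtain the decomposition $\eta=\etag+\etar$ of \cite{Sch}, which satisfies $\varphi_\eta=\varphi_{\etag}+\varphi_{\etar}$. We call $\pi$ and its cocycles \emph{Gaussian} if the subspace is $\Hil$, and \emph{purely non-Gaussian} if it is zero.

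\subsection{Necessity of asymptotic reality for $q$-deformations}

For $x\in\Alg$ let $l_x$ and $r_x$ be the commuting operators of left and right multiplication by $x$.

\begin{deft}\label{contract}
Let $\QH$ be a closed quantum subgroup of $\QG$ and let $J$ be the kernel of the restriction map $\Alg\to\Pol(\QH)$. We say that $\QG$ \emph{contracts to} $\QH$ if there is $x\in\Alg$ such that
\begin{enumerate}
\item $\Cou(x)=1$, $\|x\|\leq1$ in $\mathrm C^u(\QG)$, and $ax-xa\in J$ for all $a\in\Alg$;
\item for each $b\in J$ there are $z_1,\dots,z_m\in\bc$ with $|z_k|<1$ and $\prod_{k=1}^m(r_x-z_kl_x)\,b=0$.
\end{enumerate}
\end{deft}

We recall the examples, with the conventions of \cite{NY1}. Let $G$ be a compact connected Lie group with maximal torus $T$, weight lattice $\hat T$ and simple roots $\alpha_i$, and let $q>0$, $q\neq1$. The algebra $\Pol(G_q)$ is spanned by the coefficients $X\mapsto\la\xi,X\zeta\ra$ of the finite-dimensional unitary $\hat T$-graded modules over the Drinfeld--Jimbo algebra. On a vector of weight $\mu$, an element $t\in T$ acts by $\mu(t)$ and the generator $k_i$ acts by $q^{(\alpha_i,\mu)}$. The generators $E_i$ and $F_i$ raise and lower weights by $\alpha_i$. The product of $\Pol(G_q)$ is dual to the coproduct
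\[t\mapsto t\ot t,\qquad E_i\mapsto E_i\ot1+k_i\ot E_i,\qquad F_i\mapsto F_i\ot k_i^{-1}+1\ot F_i.\]
A coefficient has \emph{biweight} $(\mu,\nu)$ if $\xi$ and $\zeta$ have weights $\mu$ and $\nu$.

Suppose that $G$ is semisimple and simply connected. Let $f:\hat T\times\hat T\to\mathbb T$ be a normalised $2$-cochain whose coboundary is invariant under the root lattice in each variable. The twisted deformation $G_q^f$ of \cite[Section 2]{NY2} has the same coalgebra and the same unitary representations as $G_q$, and still contains $T$. The product of elements of biweights $(\mu,\nu)$ and $(\mu',\nu')$ gets multiplied by $f(\mu,\mu')\overline{f(\nu,\nu')}$. By the main theorem of \cite{NY2}, every non-Kac compact quantum group with the fusion rules and dimension function of $SU(N)$ is of this form.

Commutation relations for extremal weight coefficients are a classical tool (\cite{LS}), and the next result is a variation on them.

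\begin{prop}\label{qdef}
The quantum groups $G_q$ and $G_q^f$ contract to $T$. Each of their closed quantum subgroups contracts to a closed subgroup of $T$.
\end{prop}
\begin{proof}
Let $\lambda$ be the sum of the positive roots, so that $(\lambda,\alpha_i)>0$ for all $i$. Let $v$ be a unit highest weight vector in the irreducible module of highest weight $\lambda$, and put $x(X)=\la v,Xv\ra$. This is a diagonal coefficient of a unitary representation and $\Pol(T)$ is commutative. Hence $x$ and $x^*$ satisfy Definition \ref{contract} (i).

Consider first $G_q$. By the triangular decomposition, an element of $\Pol(G_q)$ is determined by its values at the products $FtE$. Here $t\in T$, $E$ is a word in the $E_i$, of weight $\beta$ say, and $F$ is a word in the $F_i$, of weight $-\gamma$. We have $E_iv=0$, and $v$ is orthogonal to the range of each $F_i$. The formulas for the coproduct therefore give, for every $a\in\Pol(G_q)$,
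\[(xa)(FtE)=q^{(\lambda,\beta)}\lambda(t)\,a(FtE),\qquad (ax)(FtE)=q^{-(\lambda,\gamma)}\lambda(t)\,a(FtE).\]
So $r_x-zl_x$ multiplies the value at $FtE$ by a scalar, and this scalar is zero for $z=q^{-(\lambda,\beta+\gamma)}$. If $b\in J$, then $b(FtE)\neq0$ for only finitely many pairs $(\beta,\gamma)$, and $(0,0)$ is not among them. Consequently
\begin{equation}\label{poly}
\prod_{k=1}^m(r_x-z_kl_x)\,b=0\qquad\text{with } |z_k|=q^{-s_k},\ s_k>0.
\end{equation}

Next consider $G_q^f$, with multiplication operators $l^f_x$ and $r^f_x$. Put $\chi(\mu)=f(\mu,\lambda)\overline{f(\lambda,\mu)}$. Since $\lambda$ is in the root lattice, the coboundary of $f$ equals $1$ at $(\lambda,\mu,\lambda)$, and this means that $\chi(\mu+\lambda)=\chi(\mu)$. On elements of biweight $(\mu,\nu)$ we have
\[r^f_x-z\chi(\mu)\overline{\chi(\nu)}\,l^f_x=f(\mu,\lambda)\overline{f(\nu,\lambda)}\,(r_x-zl_x),\]
and this operator takes values in biweight $(\mu+\lambda,\nu+\lambda)$. Thus for $b\in J$ of biweight $(\mu,\nu)$ relation \eqref{poly} persists in $G_q^f$, with each $z_k$ multiplied by $\chi(\mu)\overline{\chi(\nu)}$. Such elements span $J$. Multiplying the corresponding operators we get \eqref{poly} for all $b\in J$.

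If $q>1$, then \eqref{poly} is Definition \ref{contract} (ii). If $q<1$, take adjoints in \eqref{poly}. As $J^*=J$, we obtain the same relation for $x^*$, with the numbers $1/\bar z_k$.

Finally let $p$ be the restriction map to a closed quantum subgroup $\QG'$. Then $p(J)$ is a Hopf $^*$-ideal and $\Pol(\QG')/p(J)$ is a quotient of $\Pol(T)$, so it corresponds to a closed subgroup of $T$. Both conditions of Definition \ref{contract} survive the application of $p$.
\end{proof}

\begin{prop}\label{reduction}
Suppose that $\QG$ contracts to $\QH$, and let $\eta$ be a cocycle for a representation $\pi$ on $\Hil$. Write $\eta=\eta_0+\eta_1$ according to the reducing subspace $\Hil_0=\{v\in\Hil:\pi(J)v=0\}$ and its complement. Then
\begin{enumerate}
\item $\eta_0$ vanishes on $J$, and so does every generating functional for $\eta_0$;
\item $\eta_1$ is approximately inner.
\end{enumerate}
In particular $\eta$ admits a generating functional if and only if $\eta_0$, viewed as a cocycle on $\Pol(\QH)$, admits one.
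\end{prop}
\begin{proof}
Put $X=\pi(x)$. We first show that
\begin{equation}\label{summable}
\sum_{n\geq0}\big(\|\eta(bx^n)\|+\|\pi(bx^n)\|\big)<\infty,\qquad b\in J.
\end{equation}
We use induction on the number $m$ in Definition \ref{contract} (ii), the case $m=0$ meaning that $b=0$. The element $b'=bx-z_mxb\in J$ is annihilated by the product of the first $m-1$ factors. We have $bx^{n+1}=b'x^n+z_mxbx^n$ and $\eta(xbx^n)=X\eta(bx^n)$. So the terms $s_n$ and $s_n'$ of the series for $b$ and $b'$ satisfy $s_{n+1}\leq s_n'+|z_m|s_n$, and \eqref{summable} follows.

(i) For $b\in J$ we have $\eta_0(bx^n)=\pi(b)\eta_0(x^n)+\eta_0(b)=\eta_0(b)$. By \eqref{summable}, $\eta_0(b)=0$. If now $\partial L=-\varphi_{\eta_0}$, then $L(bx)=L(b)=L(xb)$ for all $b\in J$. Applying $L$ to the relation in Definition \ref{contract} (ii) gives $\prod_k(1-z_k)L(b)=0$, so $L(b)=0$.

(ii) If $Xv=v$ and $b\in J$, then $\pi(b)v=\pi(bx^n)v\to0$, so $v\in\Hil_0$. Hence $X$ is a contraction with no non-zero fixed vector in $\Hil_0^\perp$. By the mean ergodic theorem its Ces\`aro means tend to zero strongly on this subspace.

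Put $y_N=\frac1N\sum_{n=1}^Nx^n$. Fix $a\in K_1$ and let $b=ax-xa\in J$. From the identity $ax^n=x^na+\sum_{j=0}^{n-1}x^{n-1-j}bx^j$ we obtain
\[\eta_1(ay_N)=\frac1N\sum_{n=1}^NX^n\eta_1(a)+\sum_{j=0}^{N-1}\Big(\frac1N\sum_{k=0}^{N-1-j}X^k\Big)\eta_1(bx^j).\]
As $N\to\infty$ the first term tends to zero. So does the $j$-th summand of the second term for each fixed $j$, and its norm is at most $\|\eta(bx^j)\|$. By \eqref{summable} and dominated convergence, $\eta_1(ay_N)\to0$. But $\eta_1(ay_N)=\pi(a)\eta_1(y_N)+\eta_1(a)$. Thus $\eta_1$ is the limit of the inner cocycles given by the vectors $-\eta_1(y_N)$.

The last statement follows from (i), (ii) and Lemma \ref{approx}.
\end{proof}

For the rest of the paper \textbf{$\QG$ is a compact matrix quantum group which contracts to a compact abelian group with dual $\Lambda$}. By Proposition \ref{qdef} this covers $G_q$, $G_q^f$ and all their closed quantum subgroups. The group $\Lambda$ is finitely generated, and we write $\rho:\Alg\to\bc[\Lambda]$ for the restriction map.

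By Proposition \ref{reduction} (i), Gaussian cocycles and their generating functionals factor through $\rho$. For generating functionals on $G_q$ with $G$ semisimple and simply connected this is \cite[Proposition 6.1]{FFS}. We may thus regard $\etag$ as a group homomorphism from $\Lambda$ to $\Hil$.

\begin{tw}\label{converse}
Every purely non-Gaussian cocycle on $\Alg$ is approximately inner. For an arbitrary cocycle $\eta$ the following are equivalent:
\begin{enumerate}
\item $\eta$ admits a generating functional;
\item $\la\etag(\lambda),\etag(\mu)\ra\in\br$ for all $\lambda,\mu\in\Lambda$;
\item $\eta$ is asymptotically real.
\end{enumerate}
\end{tw}
\begin{proof}
Let $\eta$ be purely non-Gaussian. By Proposition \ref{reduction} it suffices to treat $\eta_0$, a cocycle on $\bc[\Lambda]$ for a representation with no non-zero invariant vectors. That it is approximately inner goes back to Guichardet (\cite{Gui}), and we recall the argument. Let $y_n\in\bc[\Lambda]$ be the averages over a F\o lner sequence, so that $\pi(y_n)\to0$ strongly on $\Hil_0$. For $a\in\bc[\Lambda]$ with $\Cou(a)=0$ we have
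\[\eta_0(a)+\pi(a)\eta_0(y_n)=\eta_0(ay_n)=\eta_0(y_na)=\pi(y_n)\eta_0(a)\longrightarrow0,\]
as required.

Now let $\eta$ be arbitrary. For $\lambda,\mu\in\Lambda$ we have
\[\varphi_{\etag}(\lambda,\mu)=-\la\etag(\lambda),\etag(\mu)\ra,\qquad S^\sharp\varphi_{\etag}(\lambda,\mu)=-\la\etag(\mu),\etag(\lambda)\ra.\]
So (ii) is equivalent both to the symmetry of $\varphi_{\etag}$ and to the reality of $\etag$.

If (i) holds, then $[\varphi_{\etag}]=[\varphi_\eta]=0$ by the first part and Lemma \ref{approx}. A generating functional for $\etag$ factors through the commutative algebra $\bc[\Lambda]$. Its coboundary is therefore symmetric, which gives (ii). If (ii) holds, then the decomposition $\eta=\etag+\etar$ proves (iii). Finally (iii) implies (i) by Theorem \ref{general} (i), as (C2) is automatic for $\alpha=\id$.
\end{proof}

The implication from (i) to (iii) does not extend to all compact quantum groups. For the group algebra of $\mathbb F_2$ we have $H^2=0$, so the Gaussian cocycle with values $1$ and $i$ on the generators admits a generating functional. It is not real, and its representation has no non-zero inner cocycles.

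\subsection{Hunt's formula}

Choose a unitary representation $(u_{ij})$ of $\QG$ whose coefficients generate $\Alg$ as an algebra, and put
\[d=\sum_{i,j}(u_{ij}-\delta_{ij}1)^*(u_{ij}-\delta_{ij}1)\in K_2,\qquad d_s=(d+s1)^{-1/2}\in\mathrm C^u(\QG),\quad s>0.\]
The element $d$ will play the role of the Laplacian in the theory of harmonic cocycles on groups. As in \cite{Ske} and \cite{FKLS}, fix a $^*$-preserving linear projection $P$ of $\Alg$ onto $K_2$ with $P(1)=0$. Say that a positive functional $\nu$ on $\mathrm C^u(\QG)$ has \emph{no atom at $\Cou$} if its GNS representation is purely non-Gaussian.

Given an additive map $\ell:\Lambda\to\br$ and a symmetric positive semidefinite biadditive form $Q:\Lambda\times\Lambda\to\br$, define a functional on $\bc[\Lambda]$ by
\[L_{\ell,Q}(\lambda)=i\ell(\lambda)-\tfrac12Q(\lambda,\lambda),\qquad\lambda\in\Lambda.\]
It is hermitian and $\partial L_{\ell,Q}(\lambda,\mu)=Q(\lambda,\mu)$. Hence it is a generating functional for the Gaussian cocycle with Gram form $Q$.

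\begin{tw}\label{hunt}
Let $\nu$ be a positive functional on $\mathrm C^u(\QG)$ with no atom at $\Cou$. Then the limit
\[L_\nu(a)=\lim_{s\downarrow0}\nu\big(d_sP(a)d_s\big),\qquad a\in\Alg,\]
exists and defines a generating functional with a purely non-Gaussian cocycle. The formula
\[L=L_{\ell,Q}\circ\rho+L_\nu\]
is a one-to-one correspondence between the triples $(\ell,Q,\nu)$ and all generating functionals on $\Alg$.
\end{tw}
\begin{proof}
We start by describing the cocycles for a purely non-Gaussian representation $\pi$ on $\Hil$. Put $B=\pi(d)^{1/2}$, so that
\begin{equation}\label{norm}
\|Bv\|^2=\sum_{i,j}\|\pi(u_{ij}-\delta_{ij}1)v\|^2,\qquad v\in\Hil.
\end{equation}
The elements $u_{ij}-\delta_{ij}1$ generate $K_1$ as a left ideal. It follows that $B$ is injective, hence has dense range, and that $\|\pi(a)v\|\leq C_a\|Bv\|$ for each $a\in K_1$. So there is a unique bounded operator $W(a)$ with $W(a)B=\pi(a)$. Uniqueness shows that $W$ is linear, that $W(ab)=\pi(a)W(b)$ for $a\in\Alg$ and $b\in K_1$, and that $W(d)=B$. Thus every $\xi\in\Hil$ defines a cocycle
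\[\eta_\xi(a)=W(a-\Cou(a)1)\xi,\qquad a\in\Alg.\]
Every cocycle $\eta$ for $\pi$ has this form. Indeed, Theorem \ref{converse} gives a net $(v_n)$ with $\eta(a)=\lim\pi(a)v_n$ for $a\in K_1$. By \eqref{norm} the net $(Bv_n)$ is Cauchy. If $\xi$ is its limit, then $\eta(a)=\lim W(a)Bv_n=\eta_\xi(a)$.

Now let $\nu=\la\xi,\pi(\cdot)\xi\ra$. The functionals obtained in this way, as $\pi$ and $\xi$ vary, are exactly those with no atom at $\Cou$. As $B$ is injective, $B\pi(d_s)\to I$ strongly when $s\downarrow0$. Hence $\pi(ad_s)\xi\to\eta_\xi(a)$ for $a\in K_1$, and
\[\nu(d_s\,ab\,d_s)\longrightarrow\la\eta_\xi(a^*),\eta_\xi(b)\ra,\qquad a,b\in K_1.\]
So $L_\nu$ is well defined. It is hermitian, vanishes at $1$ and satisfies $\partial L_\nu=-\varphi_{\eta_\xi}$. This proves the first claim, and shows that every triple gives a generating functional.

Conversely, let $L$ be a generating functional with cocycle $\eta=\etag+\etar$. Write $\etar=\eta_\xi$ and let $\nu$ be the corresponding functional. Then $L-L_\nu$ is a generating functional for $\etag$, so it factors through $\rho$. The form $Q(\lambda,\mu)=\la\etag(\lambda),\etag(\mu)\ra$ is real by Theorem \ref{converse}. The difference $L-L_\nu-L_{0,Q}\circ\rho$ comes from a hermitian functional on $\bc[\Lambda]$ with zero coboundary. Such a functional equals $i\ell$ on $\Lambda$ for an additive real-valued $\ell$.

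It remains to prove uniqueness. Let $L=L_{\ell,Q}\circ\rho+L_\nu$. The first summand vanishes on $K_3$, and $\eta_\xi(d)=B\xi$. Therefore
\[L(dad)=\la\eta_\xi(d),\pi(a)\eta_\xi(d)\ra=\nu(d^{1/2}ad^{1/2}),\qquad a\in\Alg.\]
By continuity $L$ determines the right hand side for all $a\in\mathrm C^u(\QG)$. Replacing $a$ by $d_sad_s$ and letting $s\downarrow0$ recovers $\nu(a)$. Then $\ell$ and $Q$ are read off from the imaginary and real parts of $L-L_\nu$ on $\Lambda$.
\end{proof}

\begin{cor}
Let $q>0$, $q\neq1$, and let $G$ be a compact connected Lie group. Every quantum L\'evy process on $G_q$, on a twisted deformation $G_q^f$, or on a closed quantum subgroup of one of these, decomposes into a maximal Gaussian part and a purely non-Gaussian part.
\end{cor}
\begin{proof}
Combine Proposition \ref{qdef} and Theorem \ref{hunt}.
\end{proof}

For $SU_q(N)$ and $U_q(N)$ the corollary and the approximation of purely non-Gaussian cocycles by inner ones are due to \cite{SchSk} and \cite{FKLS}. The latter paper also splits the jump part along the chain of subgroups $SU_q(n)$, which we have not attempted in general. The parametrisation used there does not range over all vectors of the representation space when $N\geq3$. The vector $\xi$ above does, because it is normalised by means of $d$.

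\end{document}
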